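\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}
\usepackage{fullpage}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem*{rexample}{Running example}

\newcommand{\covectors}{\mathcal{L}}
\newcommand{\topes}{\mathcal{T}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Q}{\mathrm{Q}}
\newcommand{\Cube}{\mathrm{C}}
\newcommand{\F}{\mathrm{F}}
\DeclareMathOperator{\amp}{amp}

\begin{document}

\centerline{\bf\Large Ample completions of complexes of oriented matroids}

\bigskip\medskip
\noindent
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
{\footnotesize {\bf Abstract} Chepoi, Knauer, and Philibert proved that tope
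graphs of OMs (oriented matroids) and CUOMs (complexes of uniform oriented
matroids) can be completed to ample partial cubes of the same VC-dimension. We
give a short proof, in which the completion is defined by one formula and
checked directly against the covector axioms. Uniformity plays no role, so the
proof applies to every COM (complex of oriented matroids) and confirms a
conjecture of the same authors. The completion shatters exactly the same sets
as the topes.}

\section{Introduction}

Oriented matroids (OMs) \cite{BjLVStWhZi} axiomatize the sign vectors of the
cells of a central hyperplane arrangement. Ample, or lopsided, sets (AMPs)
\cite{La,BaChDrKo} play a similar role for the orthants met by a convex set.
Both are special cases of the complexes of oriented matroids (COMs) of Bandelt,
Chepoi, and Knauer \cite{BaChKn}. The faces of a COM are OMs, and one speaks of
a CUOM when these OMs are uniform. The maximal sign vectors of a COM, its
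topes, induce a subgraph of a hypercube and can be read as a set family.

One reason to enlarge such a family to an ample one comes from learning theory.
Floyd and Warmuth \cite{FlWa} asked for sample compression schemes of size
$O(d)$ for all families of VC-dimension $d$. Moran and Warmuth \cite{MoWa}
found labeled schemes of size $d$ for ample families, and a scheme for a family
also serves its subfamilies. For arbitrary families this route is closed: every
ample superfamily may have VC-dimension exponential in $d$ \cite{ChChHaMoYe}.

In contrast, Chepoi, Knauer, and Philibert \cite{ChKnPh} showed that the topes
of an OM or a CUOM lie in an ample set of the \emph{same} VC-dimension. They
first enlarge an OM to a uniform one, using a theorem on weak maps, and then
complete the latter by a recursion on contractions and peripheral expansions.
For a CUOM they complete the facets separately. Gated extensions, metric
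projections between faces, and amalgamation theorems for COMs and AMPs are then
used to control the union. They conjectured that the result holds for all COMs
\cite[Conjecture 1]{ChKnPh}. Later work obtained compression schemes for COMs
\cite{ChKnPh2} and OMs \cite{Ma} by other means. We know of no other published
proof of the completion theorem and of no earlier proof of the conjecture.

In this paper we prove both at once. Let $\covectors$ be a COM on
$\{1,\ldots,m\}$ and let $E^i$ be the $i$th positive unit vector. We show that
\[
\covectors\circ E^1\circ\covectors\circ E^2\circ\cdots\circ\covectors\circ E^m
\]
is an ample completion of the topes of $\covectors$. Apart from this formula,
the proof needs only one elementary lemma on elimination.

Two known ideas lie behind the argument. The first is perturbation to general
position. It is classical for OMs in the form of lexicographic extensions and
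liftings \cite[Chapter 7]{BjLVStWhZi}, and general position is also the first
step of \cite{ChKnPh}. For related constructions see the embeddings of Dudley
classes into maximum classes by Ben-David and Litman \cite{BDLi}, and the
families attached to generic liftings of OMs by Galashin and Postnikov
\cite{GaPo} and by Backman, Santos, and Yuen \cite{BaSaYu}. The second idea is
that the upset of a system with elimination is ample
\cite[Section 5]{BaChKn}, \cite{BaChDrKo2}; our Lemma \ref{lem:elim} is a form
of this fact. The upset itself is too large for our purpose, since for an OM it
contains the whole hypercube. The formula above selects a part of it. None of
these results is used in the proof.

\section{Preliminaries}

\subsection{VC-dimension and ample sets}
Throughout, $U=\{1,\ldots,m\}$ and $\Q_m$ is the hypercube on $\{-1,+1\}^U$.
Let $\cS\subseteq\{-1,+1\}^U$ and $A\subseteq U$. Then $\cS$ \emph{shatters}
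$A$ if each $P\in\{-1,+1\}^A$ is the restriction $T|_A$ of some $T\in\cS$. It
\emph{strongly shatters} $A$ if these $2^{|A|}$ vectors $T$ can be chosen to
agree outside $A$. The \emph{VC-dimension} of $\cS$, or of the subgraph of
$\Q_m$ that it induces, is the maximum size of a shattered set.

The set $\cS$ is \emph{ample} if it strongly shatters every set that it
shatters. An ample set induces an isometric subgraph of $\Q_m$
\cite{La,BaChDrKo}, which is therefore called an \emph{ample partial cube}. An
\emph{ample completion} of a subgraph $G$ of $\Q_m$ is an ample partial cube in
$\Q_m$ that contains $G$ and has the same VC-dimension.

\subsection{OMs, COMs, and CUOMs}
For \emph{sign vectors} $X,Y\in\{-1,0,+1\}^U$, write $X\le Y$ if
$X_i\in\{0,Y_i\}$ for all $i$, and let $S(X,Y)=\{i: X_iY_i=-1\}$. The
\emph{composition} $X\circ Y$ equals $X_i$ where $X_i\ne0$ and $Y_i$ elsewhere.
Thus each coordinate of a composition of several factors is the first nonzero
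entry in that coordinate, if there is one.

\begin{definition}[\cite{BaChKn}]
A \emph{COM} is a nonempty set $\covectors$ of sign vectors, called
\emph{covectors}, such that:
\begin{itemize}
\item[{\bf (FS)}] $X\circ-Y\in\covectors$ for all $X,Y\in\covectors$;
\item[{\bf (SE)}] for all $X,Y\in\covectors$ and $i\in S(X,Y)$, some
$Z\in\covectors$ has $Z_i=0$ and $Z_j=(X\circ Y)_j$ for all $j\notin S(X,Y)$.
\end{itemize}
\end{definition}

Since $X\circ Y=X\circ-(X\circ-Y)$, a COM also satisfies
\begin{itemize}
\item[{\bf (C)}] $X\circ Y\in\covectors$ for all $X,Y\in\covectors$.
\end{itemize}
An \emph{OM} is a COM that contains the zero vector $\mathbf 0$. The
\emph{face} of a covector $X$ is $\F(X)=\{X\circ Y:Y\in\covectors\}$, and a
\emph{CUOM} is a COM whose facets (maximal faces) are uniform OMs. We need only
that OMs and CUOMs are COMs.

We assume that no coordinate vanishes on all of $\covectors$. This holds for
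simple COMs, the setting of \cite{ChKnPh}. By (C), the maximal covectors, or
\emph{topes}, then form the nonempty set $\topes=\covectors\cap\{-1,+1\}^U$.
The \emph{tope graph} is the subgraph of $\Q_m$ induced by $\topes$.

\begin{rexample}
The sign vectors of the points of the plane $x_1+x_2+x_3=0$ form an OM
$\mathcal H$. Its topes are the six nonconstant vertices of $\Q_3$. They
shatter every pair of coordinates, but they induce a $6$-cycle, which contains
no square. So they do not form an ample set.
\end{rexample}

\section{An auxiliary result}

The following lemma is the sign vector version of the fact that a convex set
meeting all closed orthants contains the origin.

\begin{lemma}\label{lem:elim}
Let $\cK$ be a set of sign vectors satisfying {\rm (SE)} and let
$A\subseteq U$. If for each $P\in\{-1,+1\}^A$ some $X\in\cK$ has $X|_A\le P$,
then some $X\in\cK$ vanishes on $A$.
\end{lemma}

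\begin{proof}
We show that the hypothesis extends to all $P\in\{-1,0,+1\}^A$, by induction on
the number of zeros of $P$. The case $P=\mathbf 0$ is the assertion. Let
$P_i=0$. Replacing this entry by $+1$ and by $-1$, we obtain by induction two
vectors $X,Y\in\cK$ that are $\le P$ on $A\setminus\{i\}$ and have
$X_i\ne-1$, $Y_i\ne+1$. If one of them vanishes at $i$, we are done. Otherwise
$S(X,Y)\cap A=\{i\}$. Then (SE) gives $Z\in\cK$ that vanishes at $i$ and agrees
with $X\circ Y$ on $A\setminus\{i\}$, so $Z|_A\le P$.
\end{proof}

We will apply the lemma to a COM $\covectors$ and to its \emph{halfspaces}
$\covectors_i^-=\{X\in\covectors:X_i=-1\}$. These satisfy (SE) too: if
$X_i=Y_i=-1$, then $i\notin S(X,Y)$, so the vector $Z$ given by (SE) has
$Z_i=-1$.

\section{Ample completions of COMs}

This section proves our main result.

\begin{theorem}\label{thm:main}
The topes of a COM $\covectors$ are contained in an ample set
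$\amp(\covectors)$ that shatters the same subsets of $U$ as they do. In
particular, if the tope graph of an OM, a CUOM, or any other COM has
VC-dimension $d$, then it can be completed to an ample partial cube of
VC-dimension $d$.
\end{theorem}

We first define $\amp(\covectors)$. We then attach to each set that it shatters
a triangular system of covectors. Composing these covectors in one way gives a
cube in $\amp(\covectors)$, and composing them in another way gives topes that
shatter the set.

\subsection{The completion}
Let $E^i$ be the sign vector with entry $+1$ at $i$ and $0$ elsewhere, and set
\begin{equation}\label{eq:amp}
\amp(\covectors):=\{X^1\circ E^1\circ X^2\circ E^2\circ\cdots\circ X^m\circ E^m:
\ X^1,\ldots,X^m\in\covectors\}.
\end{equation}
These vectors have no zero entries. Taking a tope for $X^1$ shows that
$\topes\subseteq\amp(\covectors)$.

Call a composition \emph{admissible} if it begins with a covector and arises
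from $E^1\circ\cdots\circ E^m$ by inserting covectors at arbitrary places.
Every admissible composition lies in $\amp(\covectors)$. Indeed, without
changing its value we can drop the factors after $E^m$, merge adjacent
covectors by (C), and repeat the first factor in each empty gap.

\begin{remark}
Here is the picture behind \eqref{eq:amp}. Suppose that $\covectors$ comes from
linear forms $f_1,\ldots,f_m$ and that $X^i$ is the sign vector of a point
$x^i$. For small $\varepsilon>0$, the composition in \eqref{eq:amp} is the sign
vector of the point $\sum_i\varepsilon^{2i-2}x^i$ with respect to the shifted
functions $f_j+\varepsilon^{2j-1}$. So the formula imitates moving the
hyperplanes by amounts of very different sizes.
\end{remark}

\begin{rexample}
Taking all $X^i=\mathbf 0$ puts $(+,+,+)$ in $\amp(\mathcal H)$. To obtain
$(-,-,-)$ we would need $X^1\le(-,-,-)$, hence $X^1=\mathbf 0$, and then $E^1$
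would make the first entry positive. Thus $\amp(\mathcal H)$ is $\Q_3$ minus a
vertex: the $6$-cycle has been filled with three squares.
\end{rexample}

\subsection{Proof of Theorem \ref{thm:main}}
Since $\topes\subseteq\amp(\covectors)$, it suffices to prove the following
proposition. The equivalence of (ii) and (iv) says that $\amp(\covectors)$ is
ample, and that of (i) and (ii) says that no new set is shattered.

\begin{proposition}\label{prop:main}
For a COM $\covectors$ and a set $A\subseteq U$, the following are equivalent:
\begin{itemize}
\item[(i)] $\topes$ shatters $A$;
\item[(ii)] $\amp(\covectors)$ shatters $A$;
\item[(iii)] some covector $X$ vanishes on $A$, and for each $a\in A$ some
covector $Y^a$ has $Y^a_a=-1$ and vanishes on $A_{>a}:=\{b\in A:b>a\}$;
\item[(iv)] $\amp(\covectors)$ strongly shatters $A$.
\end{itemize}
\end{proposition}

\begin{proof}
The implications (i)$\Rightarrow$(ii) and (iv)$\Rightarrow$(ii) are immediate.

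\smallskip
(ii)$\Rightarrow$(iii): Each member of $\amp(\covectors)$ lies above a
covector, namely its first factor. Hence Lemma \ref{lem:elim} applies to
$\covectors$ and $A$, and it gives $X$.

Now fix $a\in A$ and let $P\in\{-1,+1\}^{A_{>a}}$. By (ii), some
$T=X^1\circ E^1\circ\cdots\circ X^m\circ E^m$ in $\amp(\covectors)$ has
$T_a=-1$ and extends $P$. Consider the covector $Y=X^1\circ\cdots\circ X^a$.
The factors $E^1,\ldots,E^{a-1}$ do not affect the coordinates $j\ge a$, so on
these coordinates $Y\circ E^a\le T$. Therefore $Y_a=-1$ and
$Y|_{A_{>a}}\le P$. As $P$ was arbitrary, Lemma \ref{lem:elim} applies to the
halfspace $\covectors_a^-$ and the set $A_{>a}$, and it gives $Y^a$.

\smallskip
(iii)$\Rightarrow$(iv): For $P\in\{-1,+1\}^A$, let
\[
T(P)=X\circ B^1\circ\cdots\circ B^m,\qquad\text{where}\quad
B^i=\begin{cases}
E^i&\text{if } i\notin A,\\
E^i\circ Y^i&\text{if } i\in A\text{ and }P_i=+1,\\
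Y^i\circ E^i&\text{if } i\in A\text{ and }P_i=-1.
\end{cases}
\]
This composition is admissible, so $T(P)\in\amp(\covectors)$. At a coordinate
$a\in A$, the factors $X,B^1,\ldots,B^{a-1}$ vanish and $B^a_a=P_a$. Hence
$T(P)|_A=P$. The vectors $E^i\circ Y^i$ and $Y^i\circ E^i$ differ only at $i$,
so outside $A$ the vector $T(P)$ does not depend on $P$.

\smallskip
(iii)$\Rightarrow$(i): Let $A=\{a_1<\cdots<a_k\}$, let $P\in\{-1,+1\}^A$, and
take any tope $T$. Applying (C) and (FS) from left to right shows that
\[
X\circ(-P_{a_1}Y^{a_1})\circ\cdots\circ(-P_{a_k}Y^{a_k})\circ T
\]
is a tope. At a coordinate $a\in A$ its first nonzero factor is $-P_aY^a$,
whose entry there is $P_a$. So this tope extends $P$.
\end{proof}

\begin{rexample}
For $A=\{1,2\}$ take $X=\mathbf 0$, $Y^1=(-,0,+)$, and $Y^2=(0,-,+)$. The
vectors $T(P)=(P_1,P_2,+)$ form one of the three squares of
$\amp(\mathcal H)$.
\end{rexample}

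\begin{remark}
For OMs, the theorem is stated in \cite{ChKnPh} with $d$ equal to the rank.
This also follows from Proposition \ref{prop:main}. The zero sets of the
covectors of an OM are the flats of its underlying matroid
\cite[Section 4.1]{BjLVStWhZi}. Since $\mathbf 0\in\covectors$ and
$\covectors=-\covectors$, condition (iii) says that no $a\in A$ lies in the
closure of $A_{>a}$, that is, that $A$ is independent. So both $\topes$ and
$\amp(\covectors)$ have VC-dimension equal to the rank.
\end{remark}

\section{Discussion}

Theorem \ref{thm:main} contains the two completion theorems of \cite{ChKnPh}
and their Conjecture 1. Together with \cite{MoWa}, it gives labeled sample
compression schemes of size $d$ for COMs of VC-dimension $d$. This consequence
is known: such schemes, and even proper ones, are constructed in
\cite{ChKnPh2}.

The completion is also as small as possible. The cardinality of an ample set
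equals the number of sets that it shatters \cite{BaChDrKo}, and any superset of
$\topes$ shatters all sets that $\topes$ does. Hence:

\begin{corollary}
Among the ample sets containing the topes of a COM $\covectors$, the set
$\amp(\covectors)$ has minimum cardinality.
\end{corollary}

Finally, \cite[Section 6]{ChKnPh} proposes a stronger form of the conjecture,
in which parallel faces must be completed identically. Two faces $\F(X)$ and
$\F(Y)$ are \emph{parallel} when $X$ and $Y$ have the same zero set. The topes
of $\F(X)$ span the cube $\Cube(X)=\{T\in\{-1,+1\}^U:X\le T\}$, and the metric
projection from $\Cube(X)$ to $\Cube(Y)$ is $T\mapsto Y\circ T$.

\begin{corollary}
If $\F(X)$ and $\F(Y)$ are parallel faces of a COM $\covectors$, then
$T\mapsto Y\circ T$ is an isomorphism between the graphs induced by
$\amp(\covectors)\cap\Cube(X)$ and $\amp(\covectors)\cap\Cube(Y)$.
\end{corollary}

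\begin{proof}
The maps $T\mapsto Y\circ T$ and $T\mapsto X\circ T$ are mutually inverse
isomorphisms between $\Cube(X)$ and $\Cube(Y)$. Both send $\amp(\covectors)$
into itself, because an admissible composition stays admissible when a covector
is put in front of it.
\end{proof}

Thus the stronger form of the conjecture holds as well.

\end{document}
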